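\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\pto{\overset{\mathrm{p}}{\longrightarrow}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\op{o_{\mathrm p}}
\newcommand\eps{\varepsilon}
\newcommand\cC{\mathcal C}
\newcommand\ind[1]{\mathbf 1\{#1\}}
\newcommand\gnd{\ensuremath{G(n,(d_i)_1^n)}}
\newcommand\gndx{\ensuremath{G^*(n,(d_i)_1^n)}}

\begin{document}

\title{A seed set approach to the giant component problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the law of large numbers for the largest component
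of a random (multi)graph with prescribed degrees, in the form due to Janson
and Luczak. One argument covers the subcritical, critical and supercritical
cases, as well as the barely supercritical case all the way down to the
critical window.

We build the components that meet a small random set of vertices before all
the others. Two counting inequalities then place every large component inside
one explicit set, and show that a single component nearly fills it. The only
concentration estimate needed is a maximal inequality for independent
summands.
\end{abstract}

\maketitle

\section{Introduction}

The threshold for a giant component in a random graph with prescribed degrees,
and the size of that component, were found by Molloy and Reed
\cite{MR95,MR98}, who tracked an exploration of the graph by differential
equations. Janson and Luczak \cite{JL} gave a much shorter proof, under a
second moment condition, by running the exploration with exponential clocks.
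With $4+\eta$ moments they also found the size of the giant throughout the
barely supercritical regime. Janson, Luczak, Windridge and House \cite{JLWH}
reduced this last assumption to uniform integrability of the third power of the
degree, and van der Hofstad, Janson and Luczak \cite{HJL} extended the method
to heavier tails. A different route starts from a branching process
approximation and then shows that the large components merge. It was taken by
Bollob\'as and Riordan \cite{BR}, who use sprinkling and obtain exponential
error bounds without a second moment condition, and by van der Hofstad
\cite{vdH}, who uses local convergence. These two proofs do not give the size
of the barely supercritical giant.

In this paper we prove both theorems of \cite{JL} by one short argument.
Much of the work in \cite[Sections 5 and 6]{JL} is caused by restarting the
exploration each time a component is finished. One has to bound the accumulated
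effect of the restarts, locate the random times at which components begin and
end, and use the size-biased order of the components to exclude a second large
one later on. All this is then done again, with further difficulties, near
criticality.

We avoid these steps by taking the first starting points from a random
\emph{seed set} $W$. It is large enough to meet any given large component, and
small enough for its total degree to be negligible. One inequality, at one
deterministic time, then shows that all components meeting $W$ lie in a set $B$
of essentially independently chosen vertices. A second inequality produces a
component with almost the same total degree as $B$. The size, the degree
distribution and the uniqueness of the giant follow together, and the number of
active half-edges never has to be approximated. We also control all degrees at
once, by symmetrization, which gives the moment condition of \cite{JLWH} at no
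extra cost.

The closest earlier work is \cite{JL}, and we take from it the exponential
clocks (see also \cite{JLcore}, and Kim's cut-off line algorithm \cite{Kim}),
the process $X$ below, and the observation in Lemma~\ref{Lcount}(i). Exploring
from a set of vertices is a familiar device, used for example in \cite{JPRR}.
Our seed set plays the part of the ghost field in percolation \cite{AB}, and
its size lies in the range where, by \cite{JLWH}, an initial infection causes a
large outbreak without affecting its size. Symmetrization is standard
\cite[Section 2.3]{VW}. Our contribution is the way these are combined into a
proof. Apart from textbook probability, the only result we quote is the usual
one for passing from multigraphs to simple graphs.

\section{Notation and results}

We write $v(G)$, $e(G)$ and $v_k(G)$ for the numbers of vertices, edges and
vertices of degree $k$ in $G$. Limits are taken as $n\to\infty$, \emph{whp}
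means with probability tending to $1$, and $\Op$, $\op$ and $\pto$ have their
usual meanings.

For each $n$ we are given non-negative integers $d_1,\dots,d_n$, depending on
$n$, with even sum $2m$. The multigraph \gndx{} is obtained by attaching $d_i$
half-edges to vertex $i$ and pairing all half-edges uniformly at random. The
graph \gnd{} is uniform among the simple graphs with these degrees. Let $n_k$
be the number of $i$ with $d_i=k$, and let $D_n$ be the degree of a uniformly
chosen vertex. Our standing assumption is that of \cite{JL}.

\begin{condition}\label{C}
There is a random variable $D$, with $\P(D=k)=p_k$ for $k\ge0$, such that
\begin{enumerate}
\item $n_k/n\to p_k$ for each $k$;
\item $\lambda:=\E D\in(0,\infty)$;
\item $\E D_n^2=O(1)$;
\item $p_1>0$.
\end{enumerate}
\end{condition}

By Fatou's lemma $\E D^2<\infty$. Moreover,
\begin{equation}\label{l1}
\sum_k k\,|n_k/n-p_k|\to0,
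\end{equation}
because each term tends to $0$ and the terms with $k>L$ sum to $O(1/L)$. In
particular $2m/n\to\lambda$. Put $g(x):=\E x^D$, and let $\cC_1$ and $\cC_2$ be
the components with the most and the second most vertices. The first theorem is
\cite[Theorem 2.3]{JL} and goes back to \cite{MR95,MR98}.

\begin{theorem}\label{T1}
Under Condition~\ref{C}, the following hold for both \gnd{} and \gndx.
\begin{enumerate}
\item If $\E D(D-2)>0$, then $g'(\xi)=\lambda\xi$ has exactly one solution
$\xi\in(0,1)$, and
\begin{align*}
v(\cC_1)/n&\pto 1-g(\xi)>0,\\
v_k(\cC_1)/n&\pto p_k(1-\xi^k),\qquad k\ge0,\\
e(\cC_1)/n&\pto \tfrac12\lambda(1-\xi^2).
\end{align*}
Moreover, $v(\cC_2)$ and $e(\cC_2)$ are $\op(n)$.
\item If $\E D(D-2)\le0$, then $v(\cC_1)$ and $e(\cC_1)$ are $\op(n)$.
\end{enumerate}
\end{theorem}

The second theorem is \cite[Theorem 2.4]{JL} in the stronger form of
\cite{JLWH}. The hypothesis $\E D_n^{4+\eta}=O(1)$ of \cite{JL} implies the
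uniform integrability assumed here.

\begin{theorem}\label{T2}
Assume Condition~\ref{C}, with $\E D(D-2)=0$ and $D_n^3$ uniformly integrable.
Let $\alpha_n:=\E D_n(D_n-2)$ and suppose that $n^{1/3}\alpha_n\to\infty$. Then
$\beta:=\E D(D-1)(D-2)>0$ and, for both \gnd{} and \gndx,
\[
\frac{v(\cC_1)}{n\alpha_n}\pto\frac{2\lambda}{\beta},\qquad
\frac{v_k(\cC_1)}{n\alpha_n}\pto\frac{2kp_k}{\beta}\quad(k\ge0),\qquad
\frac{e(\cC_1)}{n\alpha_n}\pto\frac{2\lambda}{\beta}.
\]
Moreover, $v(\cC_2)$ and $e(\cC_2)$ are $\op(n\alpha_n)$.
\end{theorem}

Conditioning \gndx{} on being simple gives \gnd. Janson \cite{Jsimple} showed
that if $\sum_i d_i\to\infty$ and $\sum_i d_i^2=O(\sum_i d_i)$, then
\[
\liminf\P\bigl(\gndx\text{ is simple}\bigr)>0.
\]
This applies under Condition~\ref{C}, so every statement that holds whp for
\gndx{} does so for \gnd. From now on we consider only \gndx.

Theorems \ref{T1} and \ref{T2} are the cases $a=1$ and $a=\alpha_n$ of the next
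result. Define
\[
f_n(t):=\E\bigl[D_n\bigl(e^{-2t}-e^{-tD_n}\bigr)\bigr],\qquad t\ge0.
\]
A \emph{weight} is a function $w$ on the non-negative integers with
$0\le w(k)\le k$. For a set $U$ of vertices, or a component, let
$w(U):=\sum_{i\in U}w(d_i)$ and $d(U):=\sum_{i\in U}d_i$. Let $\Gamma_1$ and
$\Gamma_2$ be the components with the most and the second most \emph{edges}.
(Ties are broken by a fixed rule, and $\Gamma_2$ is empty if the graph is
connected.)

\begin{theorem}\label{T}
Assume Condition~\ref{C}, and let $a=a_n\in(0,1]$ satisfy
\begin{equation}\label{scale}
na^3\to\infty,\qquad \E\bigl[D_n^2\min(1,aD_n)\bigr]=O(a).
\end{equation}
Suppose that $a^{-2}f_n(at)\to\psi(t)$ uniformly on bounded intervals, where
$\psi$ is continuous, positive on $(0,\tau)$ and negative on $(\tau,\infty)$,
for some $\tau\in[0,\infty)$. Then $e(\Gamma_2)=\op(na)$ and, for every weight
$w$,
\begin{equation}\label{main}
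w(\Gamma_1)=n\E\bigl[w(D_n)\bigl(1-e^{-a\tau D_n}\bigr)\bigr]+\op(na).
\end{equation}
\end{theorem}

We describe the construction in Section~\ref{Sgrow}, prove Theorem~\ref{T} in
Section~\ref{Sanalysis}, and check its hypotheses in the two cases in
Section~\ref{Sproofs}.

\section{Growing the components from a seed set}\label{Sgrow}

Give the half-edges independent exponential \emph{labels} of rate $1$, and let
$R(t)$ be the set of vertices having a label at most $t$. The vertices enter
$R(t)$ at independent times, and
\[
\P\bigl(i\in R(t)\bigr)=1-e^{-d_it}.
\]

Fix a set $W$ of vertices of positive degree. We pair the half-edges in $m$
steps. A half-edge is \emph{free} until it is paired, and a vertex is
\emph{touched} once one of its half-edges is paired. Step $j$ is as follows.
\begin{itemize}
\item Choose a free half-edge $x_j$: at a touched vertex if possible, failing
that at a vertex of $W$, and failing that anywhere. Among the candidates, take
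the first in a fixed order.
\item Pair $x_j$ with the free half-edge $y_j\ne x_j$ of smallest label, and
call this label $t_j$.
\end{itemize}
The components with at least one edge are thus built one at a time, and those
meeting $W$ come first. All half-edges still free after step $j$ have labels
greater than $t_j$, so $0=:t_0<t_1<\dots<t_m$. We regard $t_j$ as the time of
step $j$.

\begin{lemma}\label{Llaw}
Whatever $W$ is, the pairing is uniform, and the differences $t_j-t_{j-1}$ are
independent and exponential with rates $2m-2j+1$.
\end{lemma}

\begin{proof}
Suppose that, given $(x_l,y_l,t_l)_{l<j}$, the labels of the free half-edges
exceed $t_{j-1}$ by independent exponential amounts of rate $1$. This is true
for $j=1$. The conditioning determines $x_j$. Hence $y_j$ is uniform among the
other $2m-2j+1$ free half-edges, $t_j-t_{j-1}$ is exponential with rate
$2m-2j+1$, and by lack of memory the supposition holds for $j+1$. Each pairing
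comes from exactly one sequence $y_1,\dots,y_m$, so all are equally likely.
\end{proof}

Let $M(t):=\#\{j\ge1:t_j\le t\}$ be the number of edges formed by time $t$, and
put
\[
X(t):=d(R(t))-2M(t).
\]
The following deterministic lemma is all we need to know about components.

\begin{lemma}\label{Lcount}
\leavevmode
\begin{enumerate}
\item If $X>0$ on $[s,t]$, then some component has at least $M(t)-M(s)$ edges.
\item If $X(t)<-d(W)$, then $W\cup R(t)$ contains every component that meets
$W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_j$ be the set of touched vertices after step $j$. Then $d(U_j)\ge2j$,
with equality if step $j$ completes a component.

(i) Every half-edge with label at most $t_j$ is paired after step $j$, so
$R(t_j)\subseteq U_j$. Thus $X(t_j)\le0$ if step $j$ completes a component. No
component is therefore completed during $(s,t]$, and the edges formed in that
interval lie in a single component.

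(ii) The components meeting $W$ are built in steps $1,\dots,J$, say, and their
vertex set is $U_J$. A vertex first touched at a step $j\le J$ is either the
vertex of $x_j$, and then lies in $W$, or the vertex of $y_j$, and then lies in
$R(t_j)$. Hence
\[
U_j\subseteq W\cup R(t_j),\qquad 0\le j\le J.
\]
If $M(t)\le J$, taking $j=M(t)$ gives $2M(t)\le d(W)+d(R(t))$, contrary to the
hypothesis. So $t_J\le t$, and $U_J\subseteq W\cup R(t)$.
\end{proof}

\section{Analysis of the construction}\label{Sanalysis}

We begin with a standard maximal inequality.

\begin{lemma}\label{Lmax}
Let $Y(t):=\sum_i c_i\ind{\eta_i\le t}$ be a finite sum, where the $c_i$ are
constants and the $\eta_i\in(0,\infty]$ are independent. Then, for $0<T<\infty$,
\[
\E\sup_{t\le T}|Y(t)-\E Y(t)|
\le4\Bigl(\sum_i c_i^2\,\P(\eta_i\le T)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take an independent copy $(\eta_i')$ of $(\eta_i)$ and independent uniform
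signs $\sigma_i$. By Jensen's inequality and symmetry, the left side is at most
\[
\E\sup_{t\le T}\Bigl|\sum_i\sigma_ic_i
 \bigl(\ind{\eta_i\le t}-\ind{\eta_i'\le t}\bigr)\Bigr|
\le2\E\sup_{t\le T}\Bigl|\sum_i\sigma_ic_i\ind{\eta_i\le t}\Bigr|.
\]
Given $(\eta_i)$, the last sum runs through partial sums of independent centred
variables as $t$ increases. By Doob's $L^2$ inequality, its supremum has
conditional mean at most $2(\sum_ic_i^2\ind{\eta_i\le T})^{1/2}$. Now take
expectations and use Jensen's inequality again.
\end{proof}

\begin{lemma}\label{Lconc}
Assume Condition~\ref{C} and \eqref{scale}. For every weight $w$ and every
fixed $T\ge1$, uniformly in $0\le t\le aT$,
\begin{align}
w(R(t))&=n\E\bigl[w(D_n)\bigl(1-e^{-tD_n}\bigr)\bigr]+\Op(\sqrt{na}),
\label{R}\\
M(t)&=m(1-e^{-2t})+\Op(\sqrt{na}).\label{M}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{R}, apply Lemma~\ref{Lmax} on $[0,aT]$ to the times at which the
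vertices enter $R$, with $c_i=w(d_i)$. The sum under the square root is at most
$T\sum_i d_i^2\min(1,ad_i)=O(na)$.

For \eqref{M}, recall that the order statistics of $r$ independent exponentials
of rate $2$ have independent exponential spacings, with rates $2r-2j+2$. The
rates in Lemma~\ref{Llaw} lie between those for $r=m-1$ and those for $r=m$. By
rescaling the spacings, we can therefore place $M$ between the counting
functions of two such samples, of sizes $m-1$ and $m$. Apply Lemma~\ref{Lmax}
to each, with $c_i=1$. The sum under the square root is at most $2maT=O(na)$,
and both means are within $1$ of $m(1-e^{-2t})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Independently of the labels, sample $K:=\lceil\sqrt{na}\,\rceil$ half-edges
uniformly with replacement, and let $W$ be the set of their vertices. By
Lemma~\ref{Llaw}, the multigraph we construct is distributed as \gndx{} and is
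independent of $W$. The assumption $na^3\to\infty$ gives
\[
Ka\to\infty\qquad\text{and}\qquad K=o(na^2).
\]
Since $\E d(W)\le K\sum_id_i^2/(2m)=O(K)$, we have $d(W)=\op(na^2)$. Also, by
\eqref{R} with $w(k)=k$ and \eqref{M},
\begin{equation}\label{X}
\frac{X(at)}{na^2}=a^{-2}f_n(at)+\op(1)=\psi(t)+\op(1)
\end{equation}
uniformly on bounded intervals. Fix $\eps\in(0,1)$, with $\eps<\tau/2$ if
$\tau>0$, and set
\[
u:=a(\tau+\eps),\qquad B:=W\cup R(u).
\]

\emph{Large components lie in $B$.}
As $\psi(\tau+\eps)<0$, \eqref{X} shows that whp $X(u)<-d(W)$. In that case
$d(B)<2M(u)$, and by Lemma~\ref{Lcount}(ii), $B$ contains every component
meeting $W$. Given the multigraph, a specified component with more than
$\eps ma$ edges misses $W$ with probability at most $(1-\eps a)^K\to0$. So whp
each of $\Gamma_1,\Gamma_2$ either lies in $B$ or has at most $\eps ma$ edges,
and thus
\begin{equation}\label{inside}
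d(\Gamma_1\setminus B)\le2\eps ma,\qquad d(\Gamma_2\setminus B)\le2\eps ma.
\end{equation}

\emph{One component nearly fills $B$.}
If $\tau>0$, then $\psi$ has a positive minimum on $[\eps,\tau-\eps]$, so whp
$X>0$ on $[a\eps,a(\tau-\eps)]$. By Lemma~\ref{Lcount}(i), whp
\[
e(\Gamma_1)\ge M(a(\tau-\eps))-M(a\eps)\ge M(u)-7\eps ma.
\]
The last step uses \eqref{M}: the rest of $[0,u]$ consists of two intervals of
total length $3\eps a$, and $m(1-e^{-2t})$ has slope at most $2m$. If $\tau=0$,
the bound $e(\Gamma_1)\ge M(u)-7\eps ma$ also holds whp, because its right side
is whp negative by \eqref{M}. In both cases, whp
\begin{equation}\label{fills}
d(\Gamma_1)\ge d(B)-14\eps ma.
\end{equation}

By \eqref{inside} and \eqref{fills}, whp
\[
d(B\setminus\Gamma_1)=d(B)-d(\Gamma_1)+d(\Gamma_1\setminus B)\le16\eps ma.
\]
Since $\Gamma_2$ is disjoint from $\Gamma_1$, a second use of \eqref{inside}
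shows that whp
\begin{equation}\label{close}
d(\Gamma_2)\le18\eps ma,\qquad d(\Gamma_1\mathbin{\triangle}B)\le18\eps ma.
\end{equation}
In particular, whp $|w(\Gamma_1)-w(R(u))|\le18\eps ma+d(W)$. Finally, $w(R(u))$
is given by \eqref{R}, and replacing $u$ by $a\tau$ changes the main term there
by at most $\eps a\sum_id_i^2$. Since $m$ and $\sum_i d_i^2$ are $O(n)$ and
$\eps$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{Sproofs}

The weights $w(l)=\ind{l\ge1}$, $\ind{l=k}$ (for $k\ge1$) and $l/2$ give
$w(\Gamma_1)=v(\Gamma_1)$, $v_k(\Gamma_1)$ and $e(\Gamma_1)$, respectively,
while $v_0(\Gamma_1)=0$. A component has at most one more vertex than it has
edges. So whenever Theorem~\ref{T} applies, all components other than
$\Gamma_1$ have $\op(na)$ edges and vertices, uniformly. If $v(\Gamma_1)/(na)$
has a positive limit in probability, it follows that $\cC_1=\Gamma_1$ whp and
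that $v(\cC_2)$ and $e(\cC_2)$ are $\op(na)$. It remains to find $\psi$ and
$\tau$ and to evaluate \eqref{main}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $a=1$, so that \eqref{scale} holds, and write $x=e^{-t}$. By \eqref{l1},
$f_n$ converges uniformly to
\[
\psi(t)=\sum_kkp_k(x^2-x^k)=x\bigl(\lambda x-g'(x)\bigr)=x(1-x)q(x),
\]
where
\[
q(x):=-p_1+\sum_{k\ge3}kp_k\bigl(x+x^2+\dots+x^{k-2}\bigr).
\]
On $[0,1]$ the function $q$ is continuous and either constant or strictly
increasing, with $q(0)=-p_1<0$ and $q(1)=\E D(D-2)$.

In case (i), $q$ has a unique zero $\xi\in(0,1)$, and Theorem~\ref{T} applies
with $\tau=-\ln\xi$. By \eqref{main} and \eqref{l1},
\[
w(\Gamma_1)/n\pto\sum_kw(k)p_k(1-\xi^k).
\]
The three weights give $1-g(\xi)>0$, $p_k(1-\xi^k)$ and
$\frac12(\lambda-\xi g'(\xi))=\frac12\lambda(1-\xi^2)$.

In case (ii), $q<0$ on $[0,1)$, so Theorem~\ref{T} applies with $\tau=0$. It
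gives $e(\Gamma_1)=\op(n)$, and hence every component is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Uniform integrability gives $\E D^3<\infty$ and
\begin{equation}\label{l3}
\sum_kk^3|n_k/n-p_k|\to0.
\end{equation}
Thus $a:=\alpha_n\to0$, and \eqref{scale} holds since $\E D_n^3=O(1)$. From
$\E D(D-2)=0$ we get $\E D^2=2\lambda$ and $\beta=\E D^3-4\lambda$. As $p_1>0$,
we also get $\P(D\ge3)>0$, so $\beta>0$.

We have $f_n(0)=0$ and $f_n'(0)=a$. For any non-negative $s_n\to0$, \eqref{l3}
and dominated convergence give
\[
f_n''(s_n)=\E\bigl[4D_ne^{-2s_n}-D_n^3e^{-s_nD_n}\bigr]
\to4\lambda-\E D^3=-\beta.
\]
By Taylor's formula, $a^{-2}f_n(at)\to t-\beta t^2/2$ uniformly on bounded
intervals, so Theorem~\ref{T} applies with $\tau=2/\beta$. Using
$|1-e^{-y}-y|\le y^2/2$ for $y\ge0$ and \eqref{l3} in \eqref{main}, we obtain
\[
\frac{w(\Gamma_1)}{na}\pto\frac2\beta\,\E\bigl[Dw(D)\bigr].
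\]
For the three weights, $\E[Dw(D)]$ equals $\lambda$, $kp_k$ and
$\frac12\E D^2=\lambda$.
\end{proof}

\section{Further remarks}

\begin{remark}
The proof describes the vertex set of the giant, and not only its size. By
\eqref{close} and \eqref{R},
$d\bigl(\Gamma_1\mathbin{\triangle}R(a\tau)\bigr)=\op(na)$. So, up to a set of
negligible total degree, the giant of \gndx{} can be coupled with the set
obtained by choosing each vertex $i$ independently with probability
$1-e^{-a\tau d_i}$.
\end{remark}

\begin{remark}
The seed set must satisfy $1/a\ll K\ll na^2$. The first inequality makes it
meet the large components, and the second makes it negligible in
Lemma~\ref{Lcount}(ii). Such a $K$ exists exactly when $na^3\to\infty$, which
is the condition for being above the critical window.
\end{remark}

We have not tried to recover the exponential bounds of \cite{BR} or the
heavy-tailed results of \cite{HJL}. It would be interesting to know whether a
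seed set shortens those proofs too.

\end{document}
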